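# Computing an Optimal Self-Concordant Barrier in Polylogarithmic Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

For every polytope in $\mathbb R^n$ with $m$ constraints and every $\delta\in(0,1)$, we construct a self-concordant barrier with parameter $(1+\delta)(n+1)$. A randomized algorithm computes its gradient and Hessian to inverse-polynomial accuracy in $\mathrm{poly}(\log m,1/\delta)$ depth and polynomial work. The parameter is asymptotically optimal, including the leading constant. The best parameter previously attainable in polylogarithmic depth was $O(n\log^2m)$, through $\ell_p$ Lewis weights. Our barrier uses *entropic Lewis weights*, in which a maximum entropy distribution replaces the Lewis ellipsoid. The same algorithm estimates the volume of a symmetric polytope within a factor $e^{\delta n}$ in polylogarithmic depth.

## 1 Introduction to Entropic Lewis Weights

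This paper concerns the following weights and the barrier they define. We write $\mathrm{Ent}$ for differential entropy and $t_+=\max(t,0)$.

**Definition 1.** Let $\mathbf A\in\mathbb R^{m\times n}$ have rank $n$ and nonzero rows $a_i$, and let $p>2$. For a random vector $Z$, put $r_i(Z)=(\mathbb E(a_i^\top Z)_+^p)^{1/p}$. The *entropic Lewis weights* of $\mathbf A$ are the numbers $\overline w_i=r_i(Z)^p$, where $Z$ attains

$$\mathcal E(\mathbf A)=\max\Big\{\mathrm{Ent}(Z)-\frac1p\sum_{i=1}^m r_i(Z)^p\ :\ \mathbb EZ=0\Big\}.\tag{1.1}$$

If $Z$ is restricted to be Gaussian, (1.1) is the determinant maximization problem for the Lewis ellipsoid, and the weights are the $\ell_p$ Lewis weights [Lew78, CP15]. Both kinds of weights sum to $n$.

**Motivation.** A convex function $F$ on an open convex set is a *$\nu$-self-concordant barrier* if it tends to infinity at the boundary and, along every line,

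$$|F'''|\le2(F'')^{3/2}\qquad\text{and}\qquad(F')^2\le\nu F''.$$

An interior point method using $F$ halves its error in $O(\sqrt\nu)$ Newton steps [NN94]. Every convex body has a barrier with $\nu\le n$ [LY21, Che23]. No smaller parameter is possible for a polytope with a vertex on exactly $n$ facets [NN94].

The optimal barriers are defined by high-dimensional integrals, and known algorithms evaluate them with polynomially many sequential sampling steps. Barriers defined by ellipsoids are much easier to evaluate, but their parameter bounds grow with $m$.

**Our Goal.** We seek one barrier that has the optimal parameter and can be evaluated in polylogarithmic depth.

**Prior Results.** The logarithmic barrier has parameter $m$, and Vaidya's barrier has parameter $O(\sqrt{mn})$ [Vai89]. Lee and Sidford [LS19] used Lewis weights with $p=\Theta(\log m)$ to obtain $O(n\log^5m)$. Fazel, Lee, Padmanabhan and Sidford [FLPS22] computed these weights, and hence this barrier, in polylogarithmic depth. Later work gives faster algorithms for the weights [GSZ26, Pad26], and Song and Zhang [SZ26] sharpen the parameter bound to $O(n\log^2m)$. To our knowledge, no barrier with parameter $O(n)$ was known to be computable in polylogarithmic depth, even with randomization and to constant accuracy.

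### 1.1 Our Contribution

Throughout, $C$ and $c$ denote positive absolute constants.

**Theorem 1 (Main Theorem (Barrier)).** Let $P=\{x\in\mathbb R^n:\mathbf Ax>b\}$ be nonempty, with $\mathbf A\in\mathbb R^{m\times n}$ of rank $n$. Let $\delta\in(0,1)$ and $p\ge(C\log(2m)/\delta)^9$. Then the function $\psi$ defined in Section 2 is a $(1+\delta)(n+1)$-self-concordant barrier for $P$.

Given $x\in P$ and $\epsilon\in(0,1/2)$ with $C\log(2m/\epsilon)\le p$, we can compute, with probability at least $1-\epsilon$, a vector $g$ and a matrix $\mathbf H$ such that

$$\|g-\nabla\psi(x)\|_{\nabla^2\psi(x)^{-1}}\le\epsilon,\qquad(1-\epsilon)\nabla^2\psi(x)\preceq\mathbf H\preceq(1+\epsilon)\nabla^2\psi(x).$$

The depth is $p^{O(1)}$ and the work is $(mp/\epsilon)^{O(1)}$.

Taking $\delta=1/\log m$ gives parameter $(1+o(1))n$ in polylogarithmic depth. The bounds depend neither on the conditioning of $\mathbf A$ nor on the distance from $x$ to the boundary. The algorithmic part rests on the next theorem.

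**Theorem 2 (Main Theorem (Weights)).** Let $\epsilon\in(0,1/2)$ and $p\ge C\log(2m/\epsilon)$. With probability at least $1-\epsilon$, Algorithm 1 returns $\widehat w$ with $\|\widehat w-\overline w\|_1\le\epsilon$. The depth is $p^{O(1)}$ and the work is $(mp/\epsilon)^{O(1)}$.

**Remark 1.** The barrier itself involves no randomness, but our evaluation is randomized and its work is polynomial in $1/\epsilon$. The evaluation in [FLPS22] is deterministic, with work logarithmic in $1/\epsilon$. Short-step path following needs only a small constant accuracy in the norms of Theorem 1. Our exponents are large, and we do not claim a faster algorithm for linear programming.

| Barrier | Parameter | Depth of evaluation |
|---|---|---|
| Logarithmic | $m$ | polylogarithmic |
| Hybrid volumetric [Vai89] | $O(\sqrt{mn})$ | polylogarithmic |
| Lewis weights [LS19, FLPS22] | $O(n\log^5m)$ | polylogarithmic |
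| Lewis weights [SZ26, FLPS22] | $O(n\log^2m)$ | polylogarithmic |
| Universal, entropic* [LY21, BE19, Che23] | $n$ | polynomial |
| Theorem 1* | $(1+o(1))n$ | polylogarithmic |

**Table 1.** Barriers for polytopes. An asterisk marks randomized evaluation to inverse-polynomial accuracy.

### 1.2 Overview of Approach

The logarithmic loss of ellipsoidal barriers is visible in one dimension. The largest interval centered at $x$ inside $(-1,1)$ has radius $1-|x|$, which has a kink. Lewis weights smooth this kink only at scale $1/p$. Yet $p$ must grow with $m$, or repeated constraints would outweigh the closest one.

**Our Approach.** A distribution with mean $x$ can be skewed, which removes the kink. We therefore define the barrier by (1.1), with each row divided by its slack. It resembles the entropic barrier [BE19], except that its walls are soft and their softness depends on $x$. Using a variance inequality from the recent proof of the logarithmic Brunn–Minkowski conjecture, we show that this dependence contributes only lower-order terms to the derivatives.

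Evaluating the barrier requires sampling from a log-concave density with no given preconditioner, no global smoothness and no strong convexity. We address these in turn.

1. An outer iteration updates one weight $f_i$ per row. It reduces (1.1) to problems whose covariance is within $p^{O(1)}$ of the known matrix $(\sum_if_ia_ia_i^\top)^{-1}$.
2. We prove that the Hessian at a typical sample is at most $p^{O(1)}$ times the inverse covariance. This lets us substitute a globally smooth convex potential that has nearly the same gradient at typical samples.
3. The Hessian is well conditioned on average. We show that this suffices for a Langevin particle system to converge from a cold start in time $p^{O(1)}$.

### 1.3 Applications and Related Work

**Volume.** Theorem 2 also gives a parallel algorithm for volume, proved in Appendix B.

**Theorem 3.** Let $\mathbf A$ have rank $n$ and let $p\ge C\log(2m/\epsilon)$. With probability $1-\epsilon$, we can estimate $\mathrm{vol}\{x:\|\mathbf Ax\|_p\le1\}$ within a factor $1\pm\epsilon$ in depth $p^{O(1)}$ and work $(mp/\epsilon)^{O(1)}$. Consequently, the volume of $\{x:\|\mathbf Ax\|_\infty\le1\}$ can be estimated within a factor $e^{\delta n}$ in depth $\mathrm{poly}(\log m,1/\delta)$ and polynomial work.

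**Sources of the techniques.** Our outer objective, its unequal step sizes and its invariant are modeled on the one-step algorithm of [FLPS22]. Truncated gradients and Lieb–Thirring inequalities are used for positive semidefinite programs in [ALO16]. The nets in Lemma 6 are of the kind used for subspace embeddings in [BLM89]. Parallel simulation of Langevin dynamics by Picard iteration appears in [SL19, ACV24]. Lemma 2 is an infinitesimal form of the logarithmic Brunn–Minkowski inequality, proved in the symmetric case in [Ope26] and in the centered case in [LSX26]; see also [Kol26]. We claim no novelty for that lemma.

### 1.4 Notation and Preliminaries

We count real arithmetic, comparisons, real powers and standard Gaussian samples at unit cost. We always assume $p\ge C\log(2m)$ with $C$ large. We use Prékopa's theorem that marginals of log-concave functions are log-concave, together with the following facts.

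**Fact 1.**

(a) A centered log-concave variable $X$ with variance $\sigma^2$ satisfies $\sigma\le C\,\mathbb EX_+$, $\|X\|_p\le Cp\sigma$ and $\Pr[|X|\ge t\sigma]\le Ce^{-ct}$. Also $|\mathbb EX^3|\le2\sigma^3$ [BE19].

(b) (Brascamp–Lieb.) Under a density $e^{-U}$ with $U$ convex, $\mathrm{Var}\,g\le\mathbb E\,\nabla g^\top(\nabla^2U)^{-1}\nabla g$.

(c) [Kla23] Under a log-concave density on $\mathbb R^n$ with covariance $\mathbf\Sigma$, $\mathrm{Var}\,g\le C\log(2n)\,\mathbb E\,\nabla g^\top\mathbf\Sigma\nabla g$.

(d) (Dual Sudakov.) If $\|c_i\|_2\le1$ for $i\in[m]$, the Euclidean unit ball has a $\rho$-net of size $\exp(C\rho^{-2}\log 2m)$ in the seminorm $\max_i|c_i^\top v|$.

For $\lambda\in\mathbb R^m_{>0}$, let $V_i(z)=\frac{\lambda_i}p(a_i^\top z)_+^p$, $V_I=\sum_{i\in I}V_i$ and $V=V_{[m]}$. The function $\theta\mapsto\log\int e^{\theta^\top z-V(z)}dz$ is strictly convex, lower semicontinuous and coercive. Its domain is open and contains $\sum_ia_i$. Let $\Lambda(\lambda)$ be its minimum, and let $\pi_\lambda\propto e^{\theta^\top z-V(z)}$ be the density at the minimizer.

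Then $\pi_\lambda$ is centered. By the Gibbs variational principle it maximizes $\mathrm{Ent}(Z)-\mathbb EV(Z)$ over centered $Z$, with value $\Lambda(\lambda)$. In particular, $\pi_{\mathbf 1}$ solves (1.1). Under $\pi_\lambda$, put

$$\omega_i=p\,\mathbb EV_i=\lambda_ir_i^p.$$

Integration by parts gives $\sum_i\omega_i=n$, and the envelope theorem gives $\partial_i\Lambda=-r_i^p/p$. By Fact 1(a), $a_i^\top z$ has standard deviation at most $C(n/\lambda_i)^{1/p}$. Subadditivity of entropy then shows, for every basis $I$ of rows,

$$\Lambda(\lambda)\le C_{\mathbf A}-\frac1p\sum_{i\in I}\log\lambda_i,\tag{1.2}$$

where $C_{\mathbf A}$ does not depend on $\lambda$.

For $g=\sum_ig_i(a_i^\top z)$, put $\Gamma(g)=\sum_i(g_i')^2/V_i''$, with derivatives taken in the scalar argument. Applying Fact 1(b) to $g$ and to $(g-\mathbb Eg)^2$ gives

$$\mathrm{Var}\,g\le\mathbb E\Gamma(g),\qquad\|g-\mathbb Eg\|_4^2\le5\|\Gamma(g)\|_2,\qquad\mathrm{Var}\sum_ic_iV_i\le2\sum_ic_i^2\,\mathbb EV_i.\tag{1.3}$$

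**Lemma 1 (Tails and Entropy).** Under $\pi_\lambda$, every $I\subseteq[m]$ satisfies

$$\mathbb Ee^{V_I/2}\le e^{\mathbb EV_I},\qquad\mathbb Ee^{-V_I}\le e^{-\mathbb EV_I/2}.$$

Every centered $Z$ with finite $t_i=r_i(Z)/r_i$ satisfies $\mathrm{Ent}(Z)\le\mathrm{Ent}(\pi_\lambda)+\sum_i\omega_i(t_i-1)$.

*Proof.* The function $t_i^{1-p}V_i(z)$ is jointly convex in $z$ and $t_i>0$. By Prékopa's theorem, the left side below is concave in $t$, so it lies under its tangent at $t=\mathbf 1$:

$$\log\mathbb E\exp\sum_i(1-t_i^{1-p})V_i\le(p-1)\sum_i(t_i-1)\,\mathbb EV_i.$$

For the first two claims, take $t_i^{1-p}=1/2$ or $2$ on $I$, and $t_i=1$ elsewhere. For the last, combine this inequality with the Gibbs bound

$$\mathrm{Ent}(Z)\le\log\int e^{\theta^\top z-\sum_it_i^{1-p}V_i}\,dz+\sum_i\frac{\omega_it_i}p$$

and the identity $\Lambda(\lambda)=\mathrm{Ent}(\pi_\lambda)-\sum_i\omega_i/p$. ∎

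In particular, $\|V\|_k=O(n)$ for each fixed $k$. Write $g^\perp$ for the component of $g$ orthogonal to the affine functions in $L^2(\pi_\lambda)$. The next lemma is proved in Appendix A.

**Lemma 2 (Variance Inequality).** For all $c\in\mathbb R^m$, $\ \mathrm{Var}\big[(\sum_ic_iV_i)^\perp\big]\le\sum_ic_i^2\,\mathbb EV_i$.

## 2 Our Barrier

We first treat a nonempty cone $\{x\in\mathbb R^n:\mathbf Ax>0\}$. Let $s_i=a_i^\top x$ and $\mathbf S=\mathrm{Diag}(s)$, and define

$$F(x)=-\mathcal E(-\mathbf S^{-1}\mathbf A).$$

For a polytope $P$, take this function on the cone $\{(x,t):\mathbf Ax>tb,\ t>0\}\subseteq\mathbb R^{n+1}$ and set $\psi(x)=(1+\delta)F(x,1)$.

Fix $x$. Let $\pi$ be the optimal density for $-\mathbf S^{-1}\mathbf A$, with weights $\omega$ and covariance $\mathbf\Sigma$. Fix a direction $h$ with $h^\top\mathbf\Sigma^{-1}h=1$, and put $h_i=a_i^\top h/s_i$. By Cauchy–Schwarz and Fact 1(a),

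$$|h_i|\le C\omega_i^{1/p}\le C.\tag{2.1}$$

Primes on $F$ denote derivatives of $t\mapsto F(x+th)$ at zero. Moving $x$ to $x+th$ multiplies $V_i$ by $(1+th_i)^{-p}$. Differentiating, with $\theta$ optimized, gives

$$F'=-\sum_i\omega_ih_i,\qquad F''=(p+1)\sum_i\omega_ih_i^2-p^2\,\mathrm{Var}\Big[\Big(\sum_ih_iV_i\Big)^\perp\Big]\ \ge\ \sum_i\omega_ih_i^2.\tag{2.2}$$

The inequality is Lemma 2, and it needs the exact constant in that lemma.

**Lemma 3 (Derivatives).** Let $\ell=C\log(mp)$ and $\zeta=\ell^2p^{-1/4}$. If $\zeta\le c$, then $F''=1+O(\zeta)$ and $|F'''|\le2+O(\zeta)$.

*Proof.* We compute the derivatives a second way. Substitute $y=x+z$, and put $q_i=a_i^\top y/s_i$ and $v(q)=(1-q)_+^p/p$. Then $V_i=v(q_i)$ and

$$F(x)=\max_\theta\Big[\theta^\top x-\log\int\exp\Big(\theta^\top y-\sum_iv(q_i)\Big)dy\Big].\tag{2.3}$$

Let $G_j$ be the $j$th derivative of $\sum_iv(q_i/(1+th_i))$ at $t=0$. Let $k$ be the derivative of the maximizer $\theta$, and put $W=G_1-k^\top y$. Replacing the maximizer by $\theta+tk$ changes (2.3) by $O(t^4)$. Hence

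$$F''=2k^\top h+\mathbb EG_2-\mathrm{Var}\,W,\qquad F'''=\mathbb EG_3-3\,\mathrm{Cov}(W,G_2)+\mathbb E(W-\mathbb EW)^3.\tag{2.4}$$

Differentiating $\mathbb Ey=x+th$ gives $\mathrm{Cov}(y,W)=-h$. Therefore

$$W-\mathbb EW=X+G_1^\perp,\qquad X=-h^\top\mathbf\Sigma^{-1}(y-x).$$

Here $X$ is centered and log-concave with variance one. Also $k^\top h=-\mathrm{Cov}(k^\top y,X)=1-\mathrm{Cov}(G_1,X)$. So

$$F''=1-2\,\mathrm{Cov}(G_1,X)+\mathbb EG_2-\mathrm{Var}\,G_1^\perp.\tag{2.5}$$

It remains to show that the $G_j$ contribute little. Define

$$\varpi(q)=\frac1p\sum_{l=0}^4|pq|^l(1-q)_+^{p-l},\qquad\Gamma_0=\sum_ih_i^2\varpi(q_i).$$

The $i$th term of $G_j$ is $h_i^j$ times a fixed linear combination of $q_i^lv^{(l)}(q_i)$ for $1\le l\le j$. Using $|v^{(l)}(q)|\le p^{l-1}(1-q)_+^{p-l}$ and (2.1), we get

$$|G_2|+|G_3|+\Gamma(G_1)+\Gamma(G_2)\le C\Gamma_0.\tag{2.6}$$

Next, $\varpi\le C\ell^4v+Cpe^{-\ell/4}(1+v^2)$, as three cases show.

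- If $|pq|\le\ell$, then $\varpi\le C\ell^4v$.
- If $pq>\ell$, then $\varpi\le C(pq)^4e^{-pq/2}\le Ce^{-\ell/4}$.
- If $pq<-\ell$, then $pv\ge e^{\ell/2}$ and $|pq|/(1-q)\le\log(pv)$. So $\varpi\le Cv\log^4(pv)\le Cpe^{-\ell/4}v^2$.

Put $\sigma^2=\sum_ih_i^2\,\mathbb EV_i$. By the bound on $\varpi$, the moments of $V$, and (1.3),

$$\mathbb E\Gamma_0\le C\ell^4\sigma^2+1/p,\qquad\|\Gamma_0\|_2\le C\ell^4(\sigma^2+\sigma)+1/p.$$

Now compare the two formulas for $F''$. Equations (2.2), (2.5) and (2.6) give

$$p\sigma^2\le F''\le C(1+\mathbb E\Gamma_0)\le C(1+\ell^4\sigma^2).$$

Since $\ell^4$ is much smaller than $p$, this forces $\sigma^2\le C/p$. Hence $\|\Gamma_0\|_2\le C\zeta^2$.

By (1.3) and (2.6), the quantities $|\mathbb EG_2|$, $|\mathbb EG_3|$, $\mathrm{Var}\,G_2$ and $\|G_1-\mathbb EG_1\|_4^2$ are $O(\zeta^2)$. The linear part of $G_1$ is log-concave with variance $O(\zeta^2)$, so $\|G_1^\perp\|_4=O(\zeta)$ as well. Thus (2.5) gives $F''=1+O(\zeta)$, and (2.4) gives $F'''=\mathbb EX^3+O(\zeta)$. Fact 1(a) finishes the proof. ∎

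### 2.1 Proof of Main Theorem (Barrier)

*Proof of Theorem 1, given Theorem 2.* We work on a cone in $\mathbb R^n$. The claims for $P$ follow by restriction from $\mathbb R^{n+1}$.

The assumption on $p$ gives $\zeta\le c\delta$, so $(1+\delta)F$ is convex and self-concordant by Lemma 3. Every row lies in a basis, so (1.2) with $\lambda_i=s_i^{-p}$ shows that $F$ tends to infinity at the boundary. Scaling $Z$ gives $F(tx)=F(x)-n\log t$. Differentiating this identity gives $\nabla F^\top(\nabla^2F)^{-1}\nabla F=n$. Hence $(1+\delta)F$ has parameter $(1+\delta)n$.

By (2.2), $\nabla F=-\sum_i\omega_ia_i/s_i$. By (2.1) and Lemma 3, an $\ell_1$ error $\epsilon'$ in $\omega$ causes an error $O(\epsilon')$ in the dual local norm. Theorem 2 therefore computes the gradient.

For the Hessian, let $\mathbf H_0=\mathbf A^\top\mathbf S^{-2}\mathbf A$. The same estimates give $(c/m)\mathbf H_0\preceq\nabla^2F\preceq(p+1)n\,\mathbf H_0$. Take difference quotients of the gradient, in parallel, along an $\mathbf H_0$-orthonormal basis with step $\eta=(\epsilon/mp)^C$. Compute each gradient with error and failure probability at most $\eta^2$. By self-concordance, each quotient has error at most $\eta\,(mp)^{O(1)}$. Symmetrizing gives $\mathbf H$. ∎

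## 3 Our Algorithm

We now turn to Theorem 2. Let $\kappa=2+1/p$ and $\alpha=\kappa/(p-\kappa)$. For $f\in\mathbb R^m_{>0}$, define

$$\Psi(f)=\max_{\mathbb EZ=0}\Big[\kappa\,\mathrm{Ent}(Z)-\sum_if_ir_i(Z)^\kappa\Big],\qquad\mathcal F(f)=\Psi(f)+\frac1{1+\alpha}\sum_if_i^{1+\alpha}.\tag{3.1}$$

The function $\Psi$ is convex and nonincreasing. It takes the place of $-\log\det(\sum_if_ia_ia_i^\top)$ in the objective of [FLPS22].

**Lemma 4 (Gradient and Smoothness).** The maximum in (3.1) is attained by a density $\pi_\lambda$ with $\omega_i=f_ir_i^\kappa$. We have $\partial_i\Psi(f)=-r_i^\kappa$, and for $\|d\|_\infty\le1/4$,

$$\Psi(f(1+d))\le\Psi(f)+\sum_i\omega_i(-d_i+2d_i^2).$$

The minimizer of $\mathcal F$ is $\overline f=\overline w^{1/(1+\alpha)}$.

*Proof.* Let $c_i(\lambda_i)=\max_{r\ge0}(f_ir^\kappa/\kappa-\lambda_ir^p/p)$, a positive multiple of $\lambda_i^{-\alpha}$. By (1.2), $\Lambda(\lambda)-\sum_ic_i(\lambda_i)$ has a maximizer in $\mathbb R^m_{>0}$. Stationarity there says that $\lambda_ir_i^p=f_ir_i^\kappa$.

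Let $\Psi_0$ be the value of $\pi_\lambda$ in (3.1). For any centered $Z$ with $t_i=r_i(Z)/r_i$, Lemma 1 gives

$$\kappa\,\mathrm{Ent}(Z)-\sum_if_i(1+d_i)r_i(Z)^\kappa\le\Psi_0+\sum_i\omega_i\big[\kappa(t_i-1)+1-(1+d_i)t_i^\kappa\big].$$

The maximum of the bracket over $t_i$ is $(\kappa-1)((1+d_i)^{-1/(\kappa-1)}-1)\le-d_i+2d_i^2$. Taking $d=0$ proves that $\pi_\lambda$ is optimal. General $d$ gives the upper bound and, by convexity, the gradient. At $\overline f$ we may take $\lambda=\mathbf 1$, and then $r_i^\kappa=\overline f_i^{\,\alpha}$. So $\nabla\mathcal F(\overline f)=0$. ∎

We use the following update on a box $[w_-,w_+]^M$ with $w_->0$. Given a large parameter $B$, put $\eta=1/(4B)$ and $\gamma=c/B^3$. Then $\mathrm{Descent}(w,g)$ multiplies $w_i$ by

$$1+\eta\min(-g_i,1)\ \text{ if }g_i\le0,\qquad1-\gamma\eta\min(g_i,1)\ \text{ if }g_i>0,$$

and clips the result to the box.

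> **Algorithm 1: Entropic Lewis Weights**
>
> Use the box $[(\epsilon/mp)^{10},2n]^m$ and $B=p^C$. Initialize $f=\mathbf 1$.
>
> Repeat $CpB^6$ times:
>
> 1. $\widetilde\omega\leftarrow\mathrm{Estimate}(f)$, using Algorithm 2.
> 2. $f\leftarrow\mathrm{Descent}(f,\ f^\alpha-\widetilde\omega/f)$.
>
> Return $\widehat w=f^{1+\alpha}$.

**Conventions for errors.** Set $L=C_1\log(mp/\epsilon)$. We choose $C_1$ after all other constants in the analysis, and then choose the constant in Theorem 2 so that $L\le p$. The letter $K$ denotes a quantity of the form $p^{O(1)}$, which may change between occurrences. A quantity is *negligible* if it is at most $e^{-cL}(mp)^{O(1)}$. These exponents do not depend on $C_1$. Thus negligible errors can be made smaller than any fixed power of $\epsilon/mp$.

Section 4 proves the following guarantee. Write $\mathrm{lev}_i(f)=a_i^\top(\sum_jf_ja_ja_j^\top)^{-1}a_i$, so that $\mathrm{lev}_i(f)\le1/f_i$.

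**Proposition 1 (Outcome of Estimate).** Let $f$ lie in the box of Algorithm 1. The maximizer in (3.1) satisfies

$$\mathrm{lev}_i(f)/K\le r_i^2\le K\,\mathrm{lev}_i(f).$$

Algorithm 2 estimates all the $\omega_i$ with negligible additive error and failure probability, in depth $K$ and work $e^{O(L)}$.

### 3.1 Analysis of Descent

We apply the next lemma twice: to $\mathcal F$, and inside Estimate.

**Lemma 5 (Iteration Complexity of Descent).** Let $\Phi$ be differentiable on $[w_-,w_+]^M$, with $\log(w_+/w_-)\le B$. Fix $\mu\in\mathbb R^M_{>0}$, and put $g_i=\partial_i\Phi/\mu_i$ and $\Omega=w_+\sum_i\mu_i$. Assume:

(i) $\Phi-B^{-1}\sum_i\mu_iw_i\log w_i$ is convex.

(ii) For steps within the box with $\|d\|_\infty\le1/B$,

$$\Phi(w(1+d))\le\Phi(w)+\sum_i\mu_iw_i\big(g_id_i+B(1+|g_i|)d_i^2\big).$$

(iii) $g_i\ge-B$ for all $i$ at every iterate.

Run Descent with estimates satisfying $\|\widetilde g-g\|_\infty\le\xi\le1/(8B)$. After $T$ steps, the gap $\Delta=\Phi(w)-\min\Phi$ satisfies

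$$\Delta_T\le2(1-cB^{-6})^T\Delta_0+CB^6\xi\Omega.$$

*Proof.* Let $w^*$ be the minimizer and $t_i=w_i^*/w_i$. Let $d_i$ be the relative change made by one step, and put $\mathcal P=\sum_i\mu_iw_i|\widetilde g_id_i|$. By (ii), the step decreases $\Delta$ by at least $\mathcal P/2-\xi\Omega$.

Write $\phi(t)=t\log t-t+1$. Applying (i) at $w$ and at $w^*$ gives

$$\Delta\le\sum_i\mu_iw_i\Big[g_i(1-t_i)-\frac{\phi(t_i)}B\Big],\qquad\sum_{t_i\ge6/5}\mu_iw_i^*\le CB\Delta.\tag{3.2}$$

We bound the first sum in two parts.

- If $t_i\le2$, then $\phi(t_i)\ge(t_i-1)^2/4$. Replace $g_i$ by $\widetilde g_i$ in these terms, at total cost $\xi\Omega$. A term is then positive only if the step moves toward $w_i^*$ and $|t_i-1|\le4B|\widetilde g_i|$. In that case $|d_i|\ge\gamma\eta|t_i-1|/(4B)$, even after clipping.
- If $t_i>2$, then $\phi(t_i)\ge(t_i-1)/4$. The term is positive only if $g_i<-1/(4B)$, and by (iii) it is at most $B\mu_iw_i^*$. Let $I$ be the set of indices with $t_i>2$ and $g_i<-1/(4B)$.

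Together these give

$$\Delta\le\frac{4B}{\gamma\eta}\mathcal P+B\sum_{i\in I}\mu_iw_i^*+\xi\Omega.\tag{3.3}$$

To account for the middle term, let $\Xi=\sum_i\mu_iw_i^*\,(\log(2t_i/3))_+$. On $I$ we have $d_i\ge\eta/(8B)$, so the $i$th term of $\Xi$ drops by at least $\eta\mu_iw_i^*/(16B)$. A term can increase only if $t_i\ge6/5$, and then by at most $2\gamma\eta\mu_iw_i^*$. By (3.2), (3.3) and the choice of $\gamma$, the change in $\Xi$ is at most

$$-\frac\eta{16B}\sum_{i\in I}\mu_iw_i^*+C\gamma\eta B\Delta\ \le\ -\frac{\eta\Delta}{32B^2}+\frac{\mathcal P}{4B\gamma}+\xi\Omega.$$

Hence $\Delta+\gamma\Xi$ drops by at least $\gamma\eta\Delta/(32B^2)-2\xi\Omega$. Finally, (3.2) gives $\gamma\Xi\le C\gamma B^2\Delta\le\Delta$. Iterating proves the lemma. ∎

### 3.2 Proof of Main Theorem (Weights)

*Proof of Theorem 2, given Proposition 1.* We apply Lemma 5 to $\mathcal F$ with $\mu=\mathbf 1$, so that $g_i=f_i^\alpha-r_i^\kappa$. On the box, $f_i^\alpha=\Theta(1)$. The regularizer therefore gives (i), and Lemma 4 gives (ii).

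For (iii), we show that $\mathrm{lev}_i(f)/f_i^\alpha\le R_0$ at all iterates, for a suitable $R_0=p^{O(1)}$. This holds initially. One step increases $\mathrm{lev}_i$ by a factor of at most $(1-\gamma\eta)^{-1}$, so a ratio below $R_0/2$ stays below $R_0$.

If the ratio is at least $R_0/2$, then $f_i\le1$, and Proposition 1 gives $\widetilde g_i\le-1$. So $f_i$ is multiplied by $1+\eta$. The ratio then does not increase, because $\gamma\le\alpha/4$. This proves the invariant. Hence $r_i^\kappa\le K$, which gives (iii).

The initial gap is at most $Kmn$. By Lemma 5 and a union bound, the final gap on the box is negligible, except with negligible probability. We have $\overline f_i\le n$, and raising the small coordinates of $\overline f$ into the box increases $\mathcal F$ by at most $m(\epsilon/mp)^{10}$. Also, $\mathcal F$ is $\alpha/(2n)$-strongly convex on $(0,2n]^m$. Therefore

$$\|f-\overline f\|_2^2\le Cpnm(\epsilon/mp)^{10},$$

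which implies $\|f^{1+\alpha}-\overline w\|_1\le\epsilon$. The algorithm makes $p^{O(1)}$ calls to Estimate. ∎

## 4 Analysis of Estimate

### 4.1 The Hessian at a Typical Point

Fix any $\pi_\lambda$, with covariance $\mathbf\Sigma$. Put $c_i=a_i/r_i$ and

$$\mathbf M(z)=\sum_ipV_i(z)\,c_ic_i^\top,\qquad\mathbf D=\mathbb E\mathbf M=\sum_i\omega_ic_ic_i^\top.$$

**Lemma 6 (Spectral Concentration).** Suppose $\mathbf Q\succ0$ satisfies $c_i^\top\mathbf Q^{-1}c_i\le1$ for all $i$. With probability at least $1-e^{-p}$,

$$\mathbf M\preceq C(\mathbf D+p^3\mathbf Q)\qquad\text{and}\qquad\mathbf D\preceq C(\mathbf M+p^3\mathbf Q).$$

*Proof.* For each $\rho=2^{-j}$ between $1/(2\sqrt n)$ and $1$, take a $\rho/4$-net of the $\mathbf Q$-unit ball from Fact 1(d). Associate with each net point $v'$ the set $I=\{i:|c_i^\top v'|\ge3\rho/4\}$. There are at most $e^{Cp/\rho^2}$ such sets at scale $\rho$. Lemma 1 and a union bound show that, with probability $1-e^{-p}$, all these sets satisfy

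$$V_I\le2\,\mathbb EV_I+Cp/\rho^2,\qquad\mathbb EV_I\le2V_I+Cp/\rho^2,$$

and that $pV\le2n+Cp^2$.

Fix $v$ with $v^\top\mathbf Qv=1$, and let $I_\rho$ be the set of its net point at scale $\rho$. Then

$$\{i:|c_i^\top v|\ge\rho\}\subseteq I_\rho\subseteq\{i:|c_i^\top v|\ge\rho/2\},$$

and consequently

$$c\sum_\rho\rho^2\mathbf 1[i\in I_\rho]\le(c_i^\top v)^2\le\frac1n+4\sum_\rho\rho^2\mathbf 1[i\in I_\rho].$$

Sum these inequalities with weights $pV_i$ and with weights $\omega_i$, and use the bounds on $V_{I_\rho}$. Each of the $O(p)$ scales contributes an additive error $O(p^2)$. ∎

**Lemma 7 (Covariance).** We have $\mathbf D^{-1}/p\preceq\mathbf\Sigma\preceq Cp^4\mathbf D^{-1}$. With probability at least $1-e^{-p}$, also $\mathbf M\preceq Cp^4\mathbf D$.

*Proof.* The Hessian is $\nabla^2V=(p-1)\sum_i\omega_i(c_i^\top z)_+^{p-2}c_ic_i^\top$. The Cramér–Rao inequality gives $\mathbf\Sigma^{-1}\preceq\mathbb E\nabla^2V\preceq p\mathbf D$. Fact 1(a) gives $c_i^\top\mathbf\Sigma c_i\le C$. So Lemma 6 applies with $\mathbf Q=Cp\mathbf D$, which proves the last claim.

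Lemma 6 also applies with $\mathbf Q=C\mathbf\Sigma^{-1}$. With probability $1-e^{-p}$, all $c_i^\top z\le Cp$, and then $\mathbf M\preceq Cp\nabla^2V$. Hence, with probability $1-2e^{-p}$,

$$\mathbf D\preceq Cp^3(\nabla^2V+\mathbf\Sigma^{-1}).$$

Let $o=z+G$, where $G\sim N(0,\mathbf\Sigma)$ is independent of $z$. Applying Fact 1(b) to the law of $z$ given $o$ yields

$$\mathbb E\,\mathrm{Cov}(z\mid o)\preceq\mathbb E(\nabla^2V+\mathbf\Sigma^{-1})^{-1}\preceq Cp^3\mathbf D^{-1}+2e^{-p}\mathbf\Sigma.\tag{4.1}$$

We bound the left side from below by a standard contraction argument for Gaussian noise. Given a function $u(o)$, put $\bar u(z)=\mathbb E[u\mid z]$. Gaussian integration by parts gives $\mathrm{Var}(u\mid z)\ge\nabla\bar u^\top\mathbf\Sigma\nabla\bar u$. By Fact 1(c),

$$\mathrm{Var}\,u\ge(1+c/\log2n)\,\mathrm{Var}\,\bar u.$$

The adjoint of $u\mapsto\bar u$ is conditional expectation given $o$, so it contracts variance by the same factor. Hence $\mathbb E\,\mathrm{Cov}(z\mid o)\succeq c\mathbf\Sigma/\log2n$. Combining this with (4.1) finishes the proof. ∎

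From now on, $\pi$ is the maximizer in (3.1) for a given $f$ in the box. Change coordinates so that $\sum_if_ia_ia_i^\top=\mathbf I$, and put

$$b_i=a_i/\|a_i\|_2,\qquad\tau_i=f_i\|a_i\|_2^\kappa.$$

We have $\|a_i\|_2^2=\mathrm{lev}_i(f)\le e^p$. Rows with $\|a_i\|_2<e^{-p}$ contribute at most $\mathbf I/2$ to $\sum_if_ia_ia_i^\top$. Since $\kappa-2=1/p$,

$$\mathbf I/6\preceq\sum_i\tau_ib_ib_i^\top\preceq2\mathbf I.$$

For the rest of this section, $r_i$ refers to the normalized row $b_i$. Thus $\omega_i=\tau_ir_i^\kappa$ and $\mathbf D=\sum_i\tau_ir_i^{\kappa-2}b_ib_i^\top$.

By Lemma 7 and Fact 1(a), $r_i^2$ is within a factor $K$ of $b_i^\top\mathbf D^{-1}b_i$. So $\varrho=\max_i\max(r_i,1/r_i)$ satisfies $\varrho^2\le K\varrho^{\kappa-2}$. Hence

$$1/K\le r_i\le K,\qquad\mathbf I/K\preceq\mathbf D,\ \mathbf\Sigma\preceq K\mathbf I.\tag{4.2}$$

This proves the first claim of Proposition 1. By Fact 1(c), it also shows that $\pi$ has Poincaré constant at most $K$.

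### 4.2 A Smooth Potential on Particles

The parameters $\lambda$ and $\theta$ of $\pi$ are unknown. We avoid computing them by using $N=\lceil e^L\rceil$ interacting particles $Z=(z_1,\dots,z_N)$. Write $\mathrm{av}_j$ for the average over particles. Norms and gradients on particle space use the inner product $\langle Z,Z'\rangle=\mathrm{av}_j\,z_j^\top z_j'$.

Choose $R=p^{O(1)}$ large. Put $\beta=2/(p-2)$, $k=\kappa/(\kappa-2)$ and $q=\lceil6L\rceil$. Define two convex functions, each extended by its tangent lines outside the stated range:

$$H(t)=t_+^2\quad\text{for }t\le R,\qquad\chi(t)=\frac{t^{k/(1+\beta)}}k\quad\text{for }t=r^{(\kappa-2)(1+\beta)},\ r\in[1/R,R].$$

Then $1/K\le\chi'\le K$ and $0\le\chi''\le K$. For $w\in[e^{-L},e^L]^{m\times N}$, let $\mathbf X_j=R^{-1}\sum_i\tau_iw_{ij}b_ib_i^\top$ and

$$J(Z,w)=\sum_i\tau_i\Big[\mathrm{av}_j\,w_{ij}H(b_i^\top z_j)-\chi\big(\mathrm{av}_j\,w_{ij}^{1+\beta}\big)\Big]-\mathrm{av}_j\,\mathrm{tr}\,\mathbf X_j^q.$$

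Our potential is

$$U(Z)=\tfrac12\max\{J(Z,w):w\text{ in the box},\ \mathbf X_j\preceq2\mathbf I\text{ for all }j\}.$$

The bracket is a truncated dual representation of the empirical version of $2r_i^\kappa/\kappa$. The trace term limits the curvature at each particle.

**Lemma 8 (Smoothness and Evaluation).** The function $U$ is convex, $\nabla U$ is $K$-Lipschitz, and each particle's component of $\nabla U$ has norm at most $Kn$. If $\max_{i,j}|b_i^\top z_j|\le p^{O(1)}$, we can compute $\nabla U(Z)$ to accuracy $e^{-2p}$ in depth $p^{O(1)}$ and work $e^{O(L)}$.

*Proof.* Convexity holds because $J(\cdot,w)$ is convex. Put $\mu_{ij}=\tau_i/N$. On the box, $w_{ij}^\beta=\Theta(1)$. Since $\chi(t)-t/K$ is convex and nondecreasing, $-J(Z,\cdot)$ satisfies condition (i) of Lemma 5 with parameter $K$.

*Smoothness.* Let $w$ be optimal at $Z$, and let $E=(e_j)$ be a small perturbation. Put $x_{ij}=H'(b_i^\top z_j)\,b_i^\top e_j+(b_i^\top e_j)^2$. By (i) and optimality of $w$,

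$$2U(Z+E)-2U(Z)\le\sum_{i,j}\mu_{ij}\max_{w'>0}\Big[w'x_{ij}-\frac{w_{ij}\phi(w'/w_{ij})}K\Big]\le\sum_{i,j}\mu_{ij}w_{ij}(x_{ij}+Kx_{ij}^2).$$

Since $|H'|\le2R$ and $\mathbf X_j\preceq2\mathbf I$, the right side is at most a linear function of $E$ plus $K\|E\|^2$. This proves smoothness. It also gives

$$(\nabla U)_j=\tfrac12\sum_i\tau_iw_{ij}H'(b_i^\top z_j)b_i,\tag{4.3}$$

whose norm is at most $2R^2n$.

*Evaluation.* Suppose all $H(b_i^\top z_j)\le K$. Comparing with the constant array $e^{-L}$ shows that the maximizer of $J$ over the box alone has $\mathrm{tr}\,\mathbf X_j^q\le e^{4L}$ for every $j$. It therefore satisfies $\mathbf X_j\preceq2\mathbf I$. So it suffices to apply Lemma 5 to $\Phi=-J(Z,\cdot)$. Here

$$g_{ij}=-H(b_i^\top z_j)+(1+\beta)\chi'w_{ij}^\beta+y_{ij},\qquad y_{ij}=\frac qR\,b_i^\top\mathbf X_j^{q-1}b_i.$$

Thus (iii) holds, and $0\le y_{ij}\le|g_{ij}|+K$.

It remains to check (ii). For the $\chi$ term, Cauchy–Schwarz bounds the squared change in $t=\mathrm{av}_jw_{ij}^{1+\beta}$ by $Ct\,\mathrm{av}_jw_{ij}d_{ij}^2$. Also $\chi''$ vanishes for $t>K$. The second-order error is therefore at most $K\sum\mu_{ij}w_{ij}d_{ij}^2$.

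For the trace term, write the new $\mathbf X_j$ as $\mathbf X_j^{1/2}(\mathbf I+\mathbf E)\mathbf X_j^{1/2}$, where $\|\mathbf E\|_{\rm op}\le\|d\|_\infty\le1/q$. The Lieb–Thirring inequality bounds the trace of its $q$th power by

$$\mathrm{tr}\big[\mathbf X_j^q(\mathbf I+\mathbf E)^q\big]\le\mathrm{tr}\big[\mathbf X_j^q(\mathbf I+q\mathbf E+q^2\mathbf E^2)\big].$$

Matrix Cauchy–Schwarz gives $\mathbf X_j^{1/2}\mathbf E^2\mathbf X_j^{1/2}\preceq R^{-1}\sum_i\tau_iw_{ij}d_{ij}^2b_ib_i^\top$. The second-order error is therefore at most $q\sum\mu_{ij}w_{ij}y_{ij}d_{ij}^2$. This proves (ii).

The initial gap is $e^{O(L)}$. Hence $p^{O(1)}$ steps with exact gradients reduce it to $e^{-Cp}$. By (i), this determines (4.3) to the stated accuracy. ∎

The next lemma shows that $U$ reproduces the gradient of $V$, and part of its curvature, at independent samples from $\pi$.

**Lemma 9 (Behavior at Typical Samples).** Let $Y=(y_j)$ consist of independent samples from $\pi$, and write $\nabla V(Y)=(\nabla V(y_j))_j$.

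(a) $\mathbb E\|\nabla U(Y)-\nabla V(Y)\|^2$ is negligible.

(b) There are a matrix function $0\preceq\mathbf T(y)\preceq R\mathbf I$ with $\mathbb E_\pi\mathbf T\succeq\mathbf I/K$, and a variable $\xi(Y)\ge0$ of negligible mean, with the following property. If $B_0\ge1$ and $\max_{i,j}|b_i^\top(z_j-y_j)|\le B_0$, then

$$\langle\nabla U(Z)-\nabla U(Y),Z-Y\rangle\ge\frac{\mathrm{av}_j\|z_j-y_j\|^2_{\mathbf T(y_j)}}{KB_0}-\xi-K\sqrt\xi\,\|Z-Y\|.$$

*Proof.* Put $w_i^\circ(y)=r_i^{\kappa-p}(b_i^\top y)_+^{p-2}$ and $t_i=\mathbb E(w_i^\circ)^{1+\beta}=r_i^{(\kappa-2)(1+\beta)}$. Direct calculation gives

$$\nabla V(y)=\sum_i\tau_iw_i^\circ(b_i^\top y)_+b_i,\qquad w_i^\circ=\arg\max_{w\ge0}\big[w(b_i^\top y)_+^2-\chi'(t_i)w^{1+\beta}\big].\tag{4.4}$$

Also $\tau_i(w_i^\circ)^{1+\beta}\le KV_i$ and $\sum_i\tau_iw_i^\circ b_ib_i^\top\preceq\mathbf D+\mathbf M(y)$.

Call $y$ *good* if all $|b_i^\top y|\le R/2$ and $\sum_i\tau_iw_i^\circ b_ib_i^\top\preceq R\mathbf I/3$. By Lemma 7 and (4.2), a sample is good with probability at least $1-2e^{-p}$. For good $y$, let $w_i(y)$ be $w_i^\circ(y)$ clipped to $[e^{-L},e^L]$. Otherwise let $w_i(y)=e^{-L}$. The array $w(Y)=(w_i(y_j))$ has $\mathbf X_j\preceq\mathbf I/2$. It is therefore feasible, and its trace term is negligible.

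The clipping error

$$\sum_i\tau_i\big(|w_i-w_i^\circ|+|w_i^{1+\beta}-(w_i^\circ)^{1+\beta}|\big)$$

is at most $K(n+V)$, so its fixed moments are polynomially bounded. Its mean is negligible, for the following reasons.

- Bad points have negligible probability, and the lower clip costs $O(ne^{-L})$.
- Rows with $\tau_i\le e^{-L/2}$ contribute negligibly, since $t_i\le K$.
- For any other row, the upper clip requires $V\ge e^{L/2}/K$, which has negligible probability.

By Hölder's inequality, its second moment is negligible too.

Let $\xi=2U(Y)-J(Y,w(Y))\ge0$. To bound $U(Y)$ from above, replace $\chi$ by its tangent at $t_i$, replace $H(t)$ by $t_+^2$, drop the trace term, and use (4.4). This gives

$$\mathbb E\,2U(Y)\le\sum_i\tau_i(r_i^\kappa-\chi(t_i)).$$

The mean of $J(Y,w(Y))$ equals the right side up to a negligible error. Indeed, $\mathbb E\,w_i^\circ(b_i^\top y)_+^2=r_i^\kappa$, the function $\chi$ is $K$-Lipschitz, and $\tau_i\,\mathrm{av}_jw_i^\circ(y_j)^{1+\beta}$ has standard deviation at most $Kn/\sqrt N$. So $\mathbb E\xi$ is negligible.

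The convex function $J(\cdot,w(Y))/2$ lies below $U$ and is within $\xi/2$ of it at $Y$. By smoothness of $U$, its gradient $G$ at $Y$ satisfies $\|G-\nabla U(Y)\|^2\le K\xi$. By (4.4) and the clipping estimate, $\mathbb E\|G-\nabla V(Y)\|^2$ is negligible. This proves (a).

For (b), set $\mathbf T(y)=0$ at bad points. At good points, set

$$\mathbf T(y)=\sum_i\tau_iw_i(y)\,\mathbf 1[b_i^\top y\ge r_i/2]\,b_ib_i^\top.$$

The event $b_i^\top y\ge r_i/2$ carries at least half of $\mathbb E\,w_i^\circ(b_i^\top y)_+^2=r_i^\kappa$. At good points $(b_i^\top y)^2\le R^2$. With the clipping estimate, this gives $\mathbb E\mathbf T\succeq\mathbf I/K$.

For $t\in[r_i/2,R/2]$ and $|s|\le B_0$, we have $H(t+s)-H(t)-sH'(t)\ge s^2/(KB_0)$. Apply this in

$$\langle\nabla U(Z),Z-Y\rangle\ge U(Z)-U(Y)\ge\tfrac12\big[J(Z,w(Y))-J(Y,w(Y))-\xi\big],$$

and use the bound on $\|G-\nabla U(Y)\|$. ∎

### 4.3 Convergence from a Cold Start

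Let $\Pi$ subtract the average of the particles from each particle. With independent standard Brownian motions $W=(W_j)$, consider

$$dZ_t=-\Pi\nabla U(Z_t)\,dt+\sqrt2\,\Pi\,dW_t,\qquad Z_0=0.\tag{4.5}$$

**Lemma 10 (Convergence).** For some $T=p^{O(1)}$, we can couple $Z_T$ with independent samples $y_j\sim\pi$ so that $\mathbb E\|z_j-y_j\|_2^2$ is negligible for every $j$.

*Proof.* Let the components of $Y_t$ be independent stationary solutions of

$$dy_j=(\theta-\nabla V(y_j))\,dt+\sqrt2\,dW_j.$$

Put $v_t=Z_t-\Pi Y_t$. The projection removes $\theta$, so $\dot v_t=-\Pi(\nabla U(Z_t)-\nabla V(Y_t))$. Since $\pi$ is centered, $\mathbb E\|Y_t-\Pi Y_t\|^2\le Kn/N$ is negligible.

We work up to a time $T=p^{O(1)}$, and below $K$ does not depend on $T$. The drift in (4.5) is bounded, so all fixed moments are polynomially bounded. We suppress negligible additive errors in the displays.

Let $\mathcal D_t=\mathbb E\langle\nabla U(Z_t)-\nabla U(Y_t),Z_t-Y_t\rangle$. Lemma 9(a) and co-coercivity of $\nabla U$ give

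$$\frac d{dt}\mathbb E\|v_t\|^2=-2\mathcal D_t,\qquad\mathbb E\|\dot v_t\|^2\le K\mathcal D_t.\tag{4.6}$$

The particles of $Z_t$ are exchangeable and sum to zero, so each has mean zero. Since $\nabla U$ is monotone, $b_i^\top z_j(t)$ is a $\sqrt{2t}$-Lipschitz function of the Brownian path in the Cameron–Martin norm. By Gaussian concentration, the hypothesis of Lemma 9(b) holds at each fixed time with $B_0=K\sqrt T$, except with negligible probability. Hence

$$\mathbb E\,\mathrm{av}_j\|v_{t,j}\|^2_{\mathbf T(y_{t,j})}\le K\sqrt T\,\mathcal D_t.\tag{4.7}$$

The matrix $\mathbf T(y_{t,j})$ may vanish on $v_{t,j}$, so we look at a later time. The Poincaré constant of $\pi$ is at most $K$. Thus there is $T_0=p^{O(1)}$ such that, for $s\ge t+T_0$, the matrix $\mathbb E[\mathbf T(y_{s,j})\mid y_{t,j}]$ is within negligible $L^2$ distance of $\mathbb E\mathbf T$. The vector $v_t$ is determined at time $t$. The Markov property therefore gives, for $s\in[t+T_0,t+2T_0]$,

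$$\frac{\mathbb E\|v_t\|^2}K\le\mathbb E\,\mathrm{av}_j\|v_{t,j}\|^2_{\mathbf T(y_{s,j})}\le2\,\mathbb E\,\mathrm{av}_j\|v_{s,j}\|^2_{\mathbf T(y_{s,j})}+2R\,\mathbb E\|v_s-v_t\|^2.$$

Bound the first term by (4.7) and the second by (4.6), and average over $s$. We obtain

$$\mathbb E\|v_t\|^2\le K\sqrt T\int_t^{t+2T_0}\mathcal D_s\,ds.$$

By (4.6), each interval of length $2T_0$ multiplies $\mathbb E\|v_t\|^2$ by at most $1-1/(K\sqrt T)$. The total factor by time $T$ is at most $e^{-\sqrt T/K}$. Since $\mathbb E\|v_0\|^2\le Kn$, taking $T\ge K^2p^2$ makes the error negligible. Exchangeability gives the claim for each particle. ∎

### 4.4 Parallel Simulation

> **Algorithm 2: Estimate$(f)$**
>
> 1. Compute $b_i$ and $\tau_i$ as in Section 4.1.
> 2. Simulate the Euler scheme for (4.5), with step $e^{-L}$, up to time $T$. Use Picard iteration on successive time blocks, with gradients from Lemma 8.
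> 3. Let $N'=\lceil e^{cL}\rceil$ for a small $c$. Put $\widehat r_i=\big(\frac1{N'}\sum_{j\le N'}(b_i^\top z_j)_+^p\big)^{1/p}$.
> 4. Return $\widetilde\omega_i=\tau_i\widehat r_i^{\,\kappa}$ if $\tau_i\ge(N')^{-1/2}$, and $\widetilde\omega_i=0$ otherwise.

*Proof of Proposition 1.* The bounds on $r_i$ were proved in (4.2).

*Discretization.* Let $\bar Z_t$ be the Euler scheme, interpolated with the same Brownian motion. Let $\underline t$ be the last grid time before $t$. Monotonicity and Lipschitz continuity of $\nabla U$ give

$$\frac d{dt}\|Z_t-\bar Z_t\|\le K\|\bar Z_t-\bar Z_{\underline t}\|.$$

The right side has negligible $L^2$ norm. So Lemma 10 also holds for $\bar Z_T$. Each Euler step is nonexpansive, because $U$ is convex and smooth.

*Picard iteration.* Divide $[0,T]$ into $p^{O(1)}$ blocks of duration at most $1/(2K)$, where $K$ is the Lipschitz constant of $\nabla U$. Within a block, start from the constant path. A sweep evaluates the drift at all grid points of the current path in parallel and forms a new path by prefix sums. Each sweep halves the uniform distance to the Euler path, so $Cp$ sweeps reduce it to $e^{-2p}$.

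We must check that Lemma 8 applies at the evaluation points. First consider exact sweeps, started in each block from the exact Euler state. Their particles are exchangeable and sum to zero. By induction on the sweeps, they are $O(\sqrt T)$-Lipschitz functions of the Gaussian inputs. Gaussian concentration and a union bound over $e^{O(L)}$ events give $|b_i^\top z_j|\le C\sqrt{Tp}$ at all evaluation points, except with negligible probability.

By induction on blocks and sweeps, the computed points stay within $Ke^{-2p}$ of these exact points. Errors only add across blocks, since Euler steps are nonexpansive. The error in a single particle is at most $\sqrt N$ times larger, and hence at most one. So Lemma 8 applies throughout. The depth is $p^{O(1)}$ and the work is $e^{O(L)}$.

*Estimation.* Choose the constant in $N'$ small enough. By Lemma 10 and Markov's inequality, the first $N'$ particles are all within negligible distance of independent samples $y_j$, except with negligible probability. By the triangle inequality, replacing them by these samples changes each $\widehat r_i$ negligibly.

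For the exact samples, $\widehat r_i^{\,p}/r_i^p$ is an average of $N'$ copies of $pV_i/\omega_i$. It has mean one and, by (1.3), variance at most $2p/(\omega_iN')$. If $\tau_i\ge(N')^{-1/2}$, this variance is negligible, and Chebyshev's inequality applies. Otherwise $\omega_i\le K\tau_i$ is itself negligible. ∎

## Appendix A: Proof of the Variance Inequality

We prove Lemma 2 by the moment-map method and tensor estimate of [Ope26, LSX26].

**Regularization.** Convolve the scalar function $\lambda_it_+^p/p$ with a Gaussian of variance $\varepsilon$, and call the result $v_i$. By Cauchy–Schwarz,

$$(v_i')^2\le\tfrac p{p-1}v_iv_i''.\tag{A.1}$$

Let $\mu\propto e^{-\mathcal V}$, where $\mathcal V(z)=\sum_iv_i(a_i^\top z)+\varepsilon\|z\|_2^2-\theta_\varepsilon^\top z$ and $\theta_\varepsilon$ centers $\mu$. By Jensen's inequality, $v_i(a_i^\top z)\ge V_i(z)$. As $\varepsilon\to0$, the log-partition functions therefore converge near $\theta$ by dominated convergence. Strict convexity gives $\theta_\varepsilon\to\theta$. Consequently, the moments of $z$, $v_i$ and $v_i'$ used below converge to their counterparts under $\pi_\lambda$.

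**Moment coordinates.** We use the following theorem [CK15; Kla14; LSX26, Section 3.1]. For a centered density with a smooth, strongly convex potential, there is a smooth convex $\varphi$ with bounded positive definite Hessian such that $\nabla\varphi$ is a diffeomorphism of $\mathbb R^n$ carrying $e^{-\varphi(\xi)}d\xi$ to that density.

Write $z=\nabla\varphi(\xi)$, $\tau=\nabla^2\varphi$ and $C_{ijk}=\partial_i\tau_{jk}$. Here $\partial$ differentiates in $\xi$. On other functions, $\nabla$ and subscripts differentiate in $z$, so $\partial=\tau\nabla$. The adjoint of $\partial_i$ is $\partial_i^*=z_i-\partial_i$. Repeated coordinate indices are summed. The operator $\mathcal Au=\partial_i^*u_i$ satisfies $\mathbb E[g\,\mathcal Au]=\mathbb E\,\nabla g^\top\tau\nabla u$.

For $u\in C_c^\infty$, put

$$d=\mathcal Au-u,\qquad f=\mathcal Ad,\qquad W=\partial d,\qquad Q=\tau(\nabla^2u)\tau.$$

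Commuting $\partial_j$ with $\partial_i^*$ gives

$$W_j=\partial_i^*\partial_ju_i,\qquad\partial_j\partial_kd=Q_{jk}+\partial_i^*\partial_j\partial_ku_i.\tag{A.2}$$

Integration by parts then shows, for smooth $g$,

$$\mathbb E[fg]=\mathbb E\,W^\top\nabla g=\mathbb E\,\mathrm{tr}(Q\nabla^2g),\qquad\mathbb Ef^2=\mathbb E\,W^\top(\nabla^2\mathcal V)W+\mathbb E\,\mathrm{tr}\big((\nabla W)^2\big).\tag{A.3}$$

**The tensor estimate.** We claim that

$$\mathbb E\,\mathrm{tr}\big((\nabla W)^2\big)\ge\mathbb E\,\mathrm{tr}\big((\nabla^2\mathcal V)Q\tau^{-1}Q\big).\tag{A.4}$$

After integrating by parts, we express each integrand in linear coordinates where $\tau=\mathbf I$ at the point in question. Put $S_{ijk}=u_{ijk}$, $R_{ijk}=u_{ia}C_{ajk}$ and $\widetilde R_{ijk}=R_{jik}$. In these coordinates, $\partial_j\partial_ku_i=S_{ijk}+R_{ijk}$.

We have $\nabla W=(\partial^2d)\tau^{-1}$. Expand its squared trace using (A.2), and discard the nonnegative square of the second summand. The cross term is $2\,\mathbb E[u_{jk}\partial_i^*\partial_j\partial_ku_i]$. Integrating it by parts gives

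$$\mathbb E\,\mathrm{tr}\big((\nabla W)^2\big)\ge\mathbb E\big[|\nabla^2u|^2+2|S|^2+2\langle S,R\rangle\big].$$

For the other side, differentiate the change of variables formula $\mathcal V(\nabla\varphi)=\varphi+\log\det\tau+\text{const}$ twice. This gives

$$(\tau(\nabla^2\mathcal V)\tau)_{jk}=\tau_{jk}-\mathcal A\tau_{jk}-\mathrm{tr}\big(\tau^{-1}(\partial_j\tau)\tau^{-1}(\partial_k\tau)\big).$$

Multiply by $((\nabla^2u)\tau(\nabla^2u))_{jk}$ and integrate the middle term by parts. We obtain

$$\mathbb E\,\mathrm{tr}\big((\nabla^2\mathcal V)Q\tau^{-1}Q\big)=\mathbb E\big[|\nabla^2u|^2-2\langle S,R\rangle-\langle R,\widetilde R\rangle-|R|^2\big].$$

The full symmetrization $R^{\rm s}$ satisfies $|R^{\rm s}|^2=(|R|^2+2\langle R,\widetilde R\rangle)/3$. The difference of the two integrands is therefore

$$2|S+R^{\rm s}|^2+\tfrac16|R-\widetilde R|^2\ge0.$$

This proves (A.4).

**Conclusion.** Let $x_i=\mathbb E[f\,v_i(a_i^\top z)]$. The two formulas for $\mathbb E[fg]$ in (A.3), together with Cauchy–Schwarz and (A.1), give

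$$x_i^2\le\tfrac p{p-1}\,\mathbb Ev_i\cdot\mathbb E\big[v_i''(a_i^\top W)^2\big],\qquad x_i^2\le\mathbb E\big[(a_i^\top z)v_i'\big]\cdot\mathbb E\big[v_i''\,a_i^\top Q\tau^{-1}Qa_i\big].$$

The second bound also uses $\mathbb E[v_i''a_i^\top\tau a_i]=\mathbb E[(a_i^\top z)v_i']$. Since $\nabla^2\mathcal V\succeq\sum_iv_i''a_ia_i^\top$, equations (A.3) and (A.4) yield

$$\mathbb Ef^2\ge\sum_i\frac{x_i^2}{\gamma_i},\qquad\frac1{\gamma_i}=\frac{p-1}{p\,\mathbb Ev_i}+\frac1{\mathbb E[(a_i^\top z)v_i']}.\tag{A.5}$$

We extend (A.5) to every $f\in L^2(\mu)$ orthogonal to the affine functions. The operator $\mathcal A$ is the weighted Laplacian of the metric $\tau^{-1}$ in the variable $z$. This metric is complete because $\tau$ is bounded. On a complete manifold, all powers of the weighted Laplacian are essentially self-adjoint on $C_c^\infty$ [Che73]. So $C_c^\infty$ is a core for $\mathcal A^2-\mathcal A$.

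Taking $g=u$ in (A.3) gives $\mathbb E[u(\mathcal A^2-\mathcal A)u]=\mathbb E\,\mathrm{tr}((\tau\nabla^2u)^2)$. By approximation from the core, every element of the kernel has zero distributional Hessian and is affine. Hence the closure of $(\mathcal A^2-\mathcal A)C_c^\infty$ contains every $f$ orthogonal to the affine functions.

Now take $f=(\sum_ic_iv_i)^\perp$. By (A.5),

$$\mathbb Ef^2=\sum_ic_ix_i\le\Big(\sum_ic_i^2\gamma_i\Big)^{1/2}(\mathbb Ef^2)^{1/2}.$$

As $\varepsilon\to0$, homogeneity gives $\mathbb E[(a_i^\top z)v_i']\to p\,\mathbb EV_i$, and so $\gamma_i\to\mathbb EV_i$. This proves Lemma 2. ∎

## Appendix B: From Weights to Volume

*Proof of Theorem 3.* Delete zero rows and change coordinates so that $\mathbf A^\top\mathbf A=\mathbf I$. Then $\|\mathbf Ax\|_p/\|x\|_p\in[m^{-1/2},m^{1/2}]$. Let $\mathbf A_t$ have the rows $\pm a_i$ and $\pm te_j$. By symmetry,

$$\mathcal E(\mathbf A_t)=\log\int\exp\Big(-\frac{\|\mathbf Ax\|_p^p+t^p\|x\|_p^p}p\Big)dx.$$

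At $t=2\sqrt m$, dropping $\|\mathbf Ax\|_p^p$ changes this value by at most $n2^{-p}$ and leaves an explicit product integral. At $t=1/(2\sqrt m)$, dropping $t^p\|x\|_p^p$ has the same error bound and leaves

$$\log\big(p^{n/p}\,\Gamma(1+n/p)\,\mathrm{vol}\{x:\|\mathbf Ax\|_p\le1\}\big),$$

where $\Gamma$ is Euler's function.

The derivative of $\mathcal E(\mathbf A_t)$ in $\log t$ is minus the total entropic Lewis weight of the added rows. It lies in $[-n,0]$ and is monotone by Lemma 2. A Riemann sum with $O(n\log(2m)/\epsilon)$ points therefore integrates it within $\epsilon/8$. We evaluate all these points in parallel by Theorem 2, with accuracy $(\epsilon/2m)^C$.

Finally, $\|\mathbf Ax\|_\infty\le\|\mathbf Ax\|_p\le m^{1/p}\|\mathbf Ax\|_\infty$. Taking $p=C\log(2m)/\delta$ and $\epsilon=\delta/4$ proves the claim for polytopes. ∎
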